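\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tS}{\mathsf{S}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\begin{document}
\title[Levi-stable Richardson varieties by descent-cycling]
{Schubert calculus of Levi-stable Richardson varieties by descent-cycling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Wyser's rule for the Schubert expansion of a Richardson variety stable under $GL(p,\C)\times GL(q,\C)$. Both sides of the rule are invariant under Knutson's descent-cycling, and a count of inversions shows that descent-cycling reduces every instance either to an evident zero or to the identity $1\cdot 1=1$. The proof uses neither the classification of orbits on the flag variety nor Brion's theorem on their closures.
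\end{abstract}

\maketitle

\section{Introduction}
Let $G=GL(n,\C)$, let $B$ and $B^-$ be its upper and lower triangular subgroups, and let $W=S_n$. The ring $H^*(G/B)$ has a $\Z$-basis of \textit{Schubert classes} $S_w=[\overline{B^-wB/B}]$, $w\in W$, and its \textit{structure constants} are defined by
\[ S_a\cdot S_b=\sum_{w\in W}c_{a,b}^w\,S_w. \]
Write $n=p+q$, and let $L=GL(p,\C)\times GL(q,\C)$ be the block diagonal subgroup of $G$. Wyser \cite[Theorem 3.10]{Wyser} found a positive rule for $c_{w_0u,v}^w$ when the Richardson variety $X_u^v$ is $L$-stable. One encodes $(u,v)$ as a string of symbols called a \textit{clan}, and lets $w$ act on it. The constant is $1$ if the outcome is a certain clan $\gamma_0$, and $0$ if not.

The earlier treatments of this rule that we know of all rest on the geometry of spherical subgroups.
\begin{itemize}
\item Wyser identifies $X_u^v$ with an $L$-orbit closure, using the classification of the orbits, their dimensions and their weak order \cite{MO,Yamamoto}. He then applies Brion's formula \cite{Brion} for the class of an orbit closure.
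\item Pechenik and Weigandt \cite{PW} extend the rule to any two inverse Grassmannian permutations, by a reduction to Wyser's theorem.
\item Wyser and Yong \cite{WY} construct polynomial representatives for the $L$-orbit closures. Chen, Fan, Xiong and Yao find the equivariant Schubert expansions of these orbit closures \cite{CFXY1}, and an equivariant product rule \cite{CFXY2}. The latter paper recovers the non-equivariant rule by applying Brion's formula to another spherical subgroup.
\end{itemize}

Here we prove the rule in full (Theorem \ref{thm:main}) from two basic properties of divided difference operators. The idea is as follows. Knutson's \textit{descent-cycling} \cite{Knutson} cancels a descent of $w$ against a descent of exactly one of the two factors, without changing the structure constant. On clans, this turns out to be one step of Wyser's rule. A direct induction stalls when both factors have the descent, since the next step of the rule then produces a clan with a crossing, to which no product is attached. We avoid such steps by cycling \textit{backwards}, making $w$ as long as possible. Unless we meet an evident zero, an extremal choice of $w$ satisfies $w(i)<w(i+2)$ at each descent $i$, and then only one permutation has enough inversions. This is Proposition \ref{prop:normal}, the new part of the argument.

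The overall scheme is Knutson's, who proved Monk's rule in this manner \cite[\S5]{Knutson}. The dictionary between clans and pairs of permutations is Wyser's. The exchange $zxy\leftrightarrow yzx$ in the proof of Proposition \ref{prop:normal} is part of the Chinese relation, which Hamaker, Marberg and Pawlowski \cite{HMP} used to study the weak order on involutions; the permutations selected by Wyser's rule were described explicitly by Can, Joyce and Wyser \cite{CJW}. We do not use the results of those two papers.

\section{Preliminaries}
\subsection{Notation}
Permutations are written in one-line notation. The identity is $e$, the longest element is $w_0$, and $s_i$ is the transposition $(i,i+1)$, so that $ws_i$ is $w$ with its $i$th and $(i+1)$st entries exchanged. We call $i$ a \textbf{descent} of $w$ if $w(i)>w(i+1)$, and write $l(w)$ for the number of inversions of $w$. Throughout, $m=\min(p,q)$. Note that
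\begin{equation}\label{eq:pq}
(n-1)+(n-3)+\dots+(n-2m+1)=m(n-m)=pq.
\end{equation}

\subsection{Richardson varieties and the Bruhat order}
For $u\geq v$ in the Bruhat order, the Richardson variety $X_u^v=\overline{BuB/B}\cap\overline{B^-vB/B}$ has class $S_{w_0u}\cdot S_v$, and it contains the point $wB/B$ exactly when $u\geq w\geq v$. By the rank criterion for the Bruhat order \cite[\S10.5]{Fulton}, $u\geq v$ implies
\begin{equation}\label{eq:rank}
\#\{j\leq i\mid u(j)\leq p\}\leq\#\{j\leq i\mid v(j)\leq p\}\qquad(1\leq i\leq n).
\end{equation}
These facts serve only to set up the statement of the rule.

\subsection{Descent-cycling}
The divided difference operators $\partial_1,\dots,\partial_{n-1}$ are additive maps on $H^*(G/B)$ with the following standard properties \cite{BGG}, \cite[Chapter 10]{Fulton}:
\begin{enumerate}
\item $\partial_iS_w=S_{ws_i}$ if $i$ is a descent of $w$, and $\partial_iS_w=0$ otherwise;
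\item $\partial_i(fg)=f\,\partial_ig$ whenever $\partial_if=0$.
\end{enumerate}

\begin{lemma}[\cite{Knutson}]\label{lem:dc}
Suppose that $i$ is a descent of $w$ but not of $a$. Then $c_{a,b}^w=c_{a,bs_i}^{ws_i}$ if $i$ is a descent of $b$, and $c_{a,b}^w=0$ otherwise. The same holds with the roles of $a$ and $b$ exchanged.
\end{lemma}
\begin{proof}
Compare the coefficients of $S_{ws_i}$ in $\partial_i(S_aS_b)=S_a\,\partial_iS_b$.
\end{proof}

\section{Clans and structure constants}
\subsection{Clans}\label{ssec:clans}
This subsection and the next recall the ingredients of the rule from \cite{MO,Yamamoto,Wyser}.

\begin{definition}
A \textbf{$(p,q)$-clan} is a string $\gamma=\gamma_1\cdots\gamma_n$ made up, for some $k$, of $p-k$ plus signs, $q-k$ minus signs, and $k$ different numbers, each used twice. Renaming the numbers does not change the clan. The positions $i<j$ of two equal numbers form an \textbf{arc} $(i,j)$, of \textbf{span} $j-i$. Two arcs $(i,j)$ and $(i',j')$ with $i<i'<j<j'$ form a \textbf{crossing}. The \textbf{length} $l(\gamma)$ is the total span of the arcs minus the number of crossings.
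\end{definition}

The \textbf{type} of a position is $+$ or $-$ if it holds that sign, $\tF$ if it holds the first copy of a number, and $\tS$ if it holds the second. Set $\mu(i)=j$ and $\mu(j)=i$ for each arc $(i,j)$, and $\mu(i)=i$ if $\gamma_i$ is a sign. The clan $s_i\cdot\gamma$ is defined as follows:
\begin{enumerate}
\item If $\gamma_i,\gamma_{i+1}$ are opposite signs, replace them by a new arc.
\item If $\gamma_i,\gamma_{i+1}$ are not both signs and $\mu(i)<\mu(i+1)$, exchange them.
\item In all other cases, $s_i\cdot\gamma=\gamma$.
\end{enumerate}
For a reduced word $w=s_{i_1}\cdots s_{i_r}$, put $w\cdot\gamma=s_{i_1}\cdot(\cdots(s_{i_r}\cdot\gamma))$. Let $\gamma_0$ be the clan with arcs $(k,n+1-k)$ for $1\leq k\leq m$, and $|p-q|$ equal signs in the middle. (It labels the dense $L$-orbit.) By \eqref{eq:pq}, $l(\gamma_0)=pq$.

The next lemma is known from the geometry of orbits \cite{RS,Yamamoto}, and its second part is presupposed by the statement of the rule. We check it directly, so that nothing below depends on that geometry.

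\begin{lemma}\label{lem:action}
\textup{(a)} If $s_i\cdot\gamma\neq\gamma$, then $l(s_i\cdot\gamma)=l(\gamma)+1$.

\textup{(b)} The clan $w\cdot\gamma$ does not depend on the reduced word chosen for $w$.
\end{lemma}
\begin{proof}
(a) An arc with no end at $i$ or $i+1$ encloses both positions or neither, so its crossings are unaffected. If an arc is created, or a number passes a sign, the total span grows by $1$. If two numbers of types $\tS\tF$ are exchanged, the total span grows by $2$ and their arcs begin to cross. If the types are $\tF\tF$ or $\tS\tS$, the total span is unchanged and their arcs cease to cross.

(b) We verify the braid relations. If $|i-j|\geq2$, then $s_j$ affects $\mu(i),\mu(i+1)$ at most by exchanging the values $j$ and $j+1$, and symmetrically. So neither operator influences what the other does, unless $\{\mu(i),\mu(i+1)\}=\{j,j+1\}$. In that case the four positions read $1212$ or $1221$, and each operator turns both strings into $1221$. Thus $s_i$ and $s_j$ commute.

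Now compare $s_is_{i+1}s_i$ with $s_{i+1}s_is_{i+1}$. Call a symbol in positions $i,i+1,i+2$ \textit{outer} if it is a number whose other copy lies elsewhere. If none is outer, these positions hold three equal signs, which are fixed, or else a $(2,1)$- or $(1,2)$-clan. On $(2,1)$-clans the only changes are
\begin{align*}
s_i&:\quad {+}{-}{+},\ {-}{+}{+}\ \mapsto\ 11{+},\qquad {+}11\ \mapsto\ 1{+}1,\\
s_{i+1}&:\quad {+}{-}{+},\ {+}{+}{-}\ \mapsto\ {+}11,\qquad 11{+}\ \mapsto\ 1{+}1,
\end{align*}
so both words always give $1{+}1$. Likewise they give $1{-}1$ on $(1,2)$-clans.

Otherwise, give each outer symbol its value of $\mu$ as a key, and give the remaining symbols the key $i$. Applied to two symbols with different keys, an operator puts the larger key first. Each word is thus a bubble sort, and leaves the three keys in weakly decreasing order. If two symbols have key $i$, each word compares them at some step, since it would reverse them if the left one had a slightly smaller key. They then become an arc if they are opposite signs, and are unchanged if not. So the two words agree.
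\end{proof}

\subsection{The clan of an $L$-stable Richardson variety}
Call $(u,v)$ a \textbf{shuffle pair} if $u\geq v$ and each of the sets $\{1,\dots,p\}$ and $\{p+1,\dots,n\}$ appears in decreasing order in $u$ and in increasing order in $v$. If $X_u^v$ is $L$-stable, then $(u,v)$ is a shuffle pair: for $k\neq p$ the matrix $s_k$ lies in $L$, so $s_ku\leq u$ and $s_kv\geq v$.

For a clan $\gamma$, let
\[ I(\gamma)=\{\text{positions of type $+$ or $\tS$}\},\qquad
J(\gamma)=\{\text{positions of type $+$ or $\tF$}\}. \]
Each of these sets has $p$ elements, and together they determine the types.

\begin{definition}
For a shuffle pair $(u,v)$, let $\gamma(u,v)$ be the noncrossing $(p,q)$-clan with $I=\{i\mid u(i)\leq p\}$ and $J=\{i\mid v(i)\leq p\}$.
\end{definition}

This clan exists and is unique: by \eqref{eq:rank}, the prescribed $\tF$'s and $\tS$'s form a balanced string of parentheses, and we match them as such.

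For any noncrossing clan $\gamma$, define two permutations by filling in each of the following lists from left to right:
\begin{itemize}
\item $a(\gamma)$ has $q+1,\dots,n$ on $I(\gamma)$, and $1,\dots,q$ elsewhere;
\item $b(\gamma)$ has $1,\dots,p$ on $J(\gamma)$, and $p+1,\dots,n$ elsewhere.
\end{itemize}
If $\gamma=\gamma(u,v)$, then $a(\gamma)=w_0u$ and $b(\gamma)=v$. Counting inversions gives $l(b(\gamma))=\sum_{j\in J}j-\binom{p+1}{2}$ and $l(a(\gamma))=pq-\sum_{i\in I}i+\binom{p+1}{2}$. Since $\sum_{i\in I}i-\sum_{j\in J}j$ is the total span of the arcs,
\begin{equation}\label{eq:degree}
l(a(\gamma))+l(b(\gamma))=pq-l(\gamma).
\end{equation}

\subsection{Descent-cycling on clans}
Call $i$ \textbf{active} for $\gamma$ if the types at $i,i+1$ form one of the six pairs to the left of an arrow below. To its right are the types in $s_i\cdot\gamma$.
\begin{equation}\label{eq:active}
\begin{array}{lll}
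{+}{-}\mapsto\tF\tS,\qquad & {+}\tF\mapsto\tF{+},\qquad & \tS{-}\mapsto{-}\tS,\\[2pt]
{-}{+}\mapsto\tF\tS, & {-}\tF\mapsto\tF{-}, & \tS{+}\mapsto{+}\tS.
\end{array}
\end{equation}
Each of these operations raises the length by $1$ and creates no crossing.

\begin{definition}
A \textbf{problem} is a pair $(\gamma,w)$, where $\gamma$ is a noncrossing $(p,q)$-clan, $w\in W$, and $l(\gamma)+l(w)=pq$. It is \textbf{null} if $s_i\cdot\gamma=\gamma$ for some descent $i$ of $w$. A \textbf{move} is a passage
\[ (\gamma,w)\longrightarrow(s_i\cdot\gamma,\,ws_i), \]
where $i$ is a descent of $w$ that is active for $\gamma$. Two problems are \textbf{equivalent} if they are joined by a sequence of moves, each taken in either direction.
\end{definition}

The two sides of the rule are the following functions of a problem:
\[ c(\gamma,w)=c_{a(\gamma),b(\gamma)}^w,\qquad
d(\gamma,w)=\begin{cases}1&\text{if }w\cdot\gamma=\gamma_0,\\0&\text{otherwise.}\end{cases} \]

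\begin{lemma}\label{lem:invariance}
Both $c$ and $d$ are unchanged by moves, vanish on null problems, and take the value $1$ on $(\gamma_0,e)$.
\end{lemma}
\begin{proof}
Let $i$ be a descent of $w$. It is a descent of $a(\gamma)$ exactly when $i\in I$ and $i+1\notin I$, that is, for the types $\tS\tF$ and those in the first row of \eqref{eq:active}. It is a descent of $b(\gamma)$ exactly when $i\notin J$ and $i+1\in J$, that is, for the types $\tS\tF$ and those in the second row. An operation in the first row replaces $(I,J)$ by $(s_iI,J)$, hence $(a,b)$ by $(as_i,b)$. One in the second row replaces $(I,J)$ by $(I,s_iJ)$, hence $(a,b)$ by $(a,bs_i)$. So moves preserve $c$, by Lemma \ref{lem:dc}. If $s_i\cdot\gamma=\gamma$, then $i$ is not active and the types are not $\tS\tF$, so neither factor has a descent at $i$, and $c(\gamma,w)=0$ by the same lemma.

Moves preserve $d$ because $w\cdot\gamma=(ws_i)\cdot(s_i\cdot\gamma)$. If $s_i\cdot\gamma=\gamma$, this identity and Lemma \ref{lem:action}(a) give $l(w\cdot\gamma)\leq l(\gamma)+l(w)-1<l(\gamma_0)$, so $d(\gamma,w)=0$.

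Finally, $a(\gamma_0)=b(\gamma_0)=e$ by \eqref{eq:degree}, so $c(\gamma_0,e)=1=d(\gamma_0,e)$.
\end{proof}

\subsection{The coincidence of the two functions}
It remains to see that the properties in Lemma \ref{lem:invariance} determine a function.

\begin{prop}\label{prop:normal}
At most one equivalence class contains no null problem.
\end{prop}
\begin{proof}
In such a class, choose $(\gamma,w)$ with $l(w)$ as large as possible and, subject to that, with $w$ lexicographically first.

\smallskip
\textit{Step 1: $\gamma$ consists only of signs, and so $l(w)=pq$.}
Otherwise, take an arc $(i,j)$ of least span; it encloses only signs. Form a clan $\delta$ by replacing this arc with ${+}{-}$ if $j=i+1$, and by exchanging $\gamma_i$ and $\gamma_{i+1}$ if $j>i+1$. Then $\delta$ is noncrossing, $i$ is active for $\delta$, and $s_i\cdot\delta=\gamma=s_i\cdot\gamma$. Since $(\gamma,w)$ is not null, $i$ is not a descent of $w$. Hence $(\delta,ws_i)\to(\gamma,w)$ is a move, contrary to the maximality of $l(w)$.

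It follows that at each descent $i$ of $w$ the signs $\gamma_i,\gamma_{i+1}$ are opposite, since $(\gamma,w)$ is not null.

\smallskip
\textit{Step 2: If $i\leq n-2$ is a descent of $w$, then $w(i)<w(i+2)$.}
We display only positions $i,i+1,i+2$, writing $1$ for a new number. Suppose that $w$ reads $zxy$ there, with $z>x$ and $z>y$, and let $\sigma$ be the sign $\gamma_{i+2}$. We have the moves
\[ ({\pm}{\mp}\sigma,\ zxy)\longrightarrow(11\sigma,\ xzy)\longrightarrow(1\sigma1,\ xyz). \]
If $x>y$, the last problem is null, a contradiction. If $x<y$, we also have the moves
\[ (\sigma{+}{-},\ yzx)\longrightarrow(\sigma11,\ yxz)\longrightarrow(1\sigma1,\ xyz). \]
The permutation reading $yzx$ has the same length as $w$ and precedes it lexicographically, again a contradiction.

\smallskip
\textit{Step 3: Counting inversions.}
Let $D$ be the set of descents of $w$. By Step 2, no two elements of $D$ are consecutive. Thus the pairs $\{i,i+1\}$, $i\in D$, are disjoint. Each holds one sign of each kind, so $\#D\leq m$.

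For $0\leq i<n$, let $k_i=\#\{h\leq i\mid w(h)>w(i+1)\}$, so that $k_i\leq i$. We show by induction that $k_i=0$ for $i\notin D$. This is clear for $i=0$. For $i\geq1$ not in $D$, we have $w(i+1)>w(i)$. If $i-1\notin D$, we are done because $k_{i-1}=0$. If $i-1\in D$, then also $w(i+1)>w(i-1)$ by Step 2, and we are done because $i-2\notin D$ gives $k_{i-2}=0$. Therefore
\[ pq=l(w)=\sum_{i\in D}k_i\ \leq\ \sum_{i\in D}i\ \leq\ (n-1)+(n-3)+\dots+(n-2m+1)=pq. \]
Equality forces $D=\{n-1,n-3,\dots,n-2m+1\}$ and $k_i=i$ for $i\in D$. The numbers $k_i$ determine a permutation, so $w$ depends only on $p$ and $q$.

Moreover, $\gamma$ consists of $|p-q|$ copies of the more numerous sign, followed by $m$ pairs of opposite signs, one at each descent of $w$. Reversing such a pair gives an equivalent problem, since both orders move to the same problem. So we may put every pair in the order ${+}{-}$. The result depends only on $p$ and $q$, and hence lies in every class that has no null problem.
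\end{proof}

\begin{theorem}[{\cite[Theorem 3.10]{Wyser}}]\label{thm:main}
Let $(u,v)$ be a shuffle pair, as it is whenever the Richardson variety $X_u^v$ is $L$-stable. For every $w\in W$ with $l(w)=l(w_0u)+l(v)$,
\[ c_{w_0u,v}^w=\begin{cases}1&\text{if }w\cdot\gamma(u,v)=\gamma_0,\\0&\text{otherwise.}\end{cases} \]
\end{theorem}
\begin{proof}
Let $\gamma=\gamma(u,v)$. By \eqref{eq:degree}, $(\gamma,w)$ is a problem, and the assertion is that $c(\gamma,w)=d(\gamma,w)$. We apply Lemma \ref{lem:invariance}. If the class of $(\gamma,w)$ contains a null problem, both sides are $0$. Suppose that it does not. The class of $(\gamma_0,e)$ contains no null problem either, since $c=1$ on it. By Proposition \ref{prop:normal} the two classes coincide, and both sides are $1$.
\end{proof}

\begin{example}
Let $p=3$, $q=2$ and $\gamma={+}{-}{+}{-}{+}$, so that the product is $S_{31425}\cdot S_{14253}$, as in \cite[Example 3.11]{Wyser}. The moves
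\[ ({+}{-}{+}{-}{+},\,43215)\to(11{+}{-}{+},\,34215)\to(1{+}1{-}{+},\,32415) \]
end in a problem that is null at $i=1$. Hence $S_{43215}$ does not occur in the product.
\end{example}

\begin{example}
Backward moves cannot be dispensed with. Let $p=q=2$, $\gamma=1122$ and $w=2314=s_1s_2$, so that $a(\gamma)=b(\gamma)=1324$. The rule computes $1122\mapsto1212\mapsto1221=\gamma_0$, passing through a crossing. No move starts at $(\gamma,w)$, but
\[ (1122,2314)\leftarrow({+}{-}22,3214)\to({+}2{-}2,3124)\to(2{+}{-}2,1324)\to(\gamma_0,e) \]
shows that $c_{1324,1324}^{2314}=1$ using noncrossing clans alone.
\end{example}

\section{Remarks on the Method}
\subsection{A consequence for descent-cycling}
In the terminology of \cite{Knutson}, our problem $(\gamma,w)$ is the Schubert problem $(a(\gamma),b(\gamma),w_0w)$, our moves are descent-cyclings, and null problems are dc-trivial. We have therefore proved somewhat more than the rule: every Schubert problem covered by it is dc-equivalent either to a dc-trivial problem or to $(e,e,w_0)$. Knutson found that this dichotomy holds for all Schubert problems when $n\leq5$ and fails when $n=6$, and he asked whether multiplicity-free rules other than Monk's follow from descent-cycling \cite[\S\S2, 5]{Knutson}. Wyser's rule is one that does.

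\subsection{Scope}
The equality of $X_u^v$ with the closure of the orbit labelled by $\gamma(u,v)$ \cite[Theorem 3.8]{Wyser} is a step of the original proof which we bypass and do not reprove. We also make no claim about the conjectures in types $B$ and $D$ stated in \cite[\S4]{Wyser}. Lemma \ref{lem:dc} holds in every type, but Proposition \ref{prop:normal} is an argument about $S_n$.

\end{document}
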